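# A short proof of the Liouville comparison theorem for the $p$-Laplacian with a potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the Liouville comparison theorem of Pinchover, Tertikas and Tintarev without the criticality theory on which the known proofs rest. Its place is taken by the identity $Q(f\wedge g)+Q(f\vee g)=Q(f)+Q(g)$, which shows in a few lines that the limit of a null sequence is a supersolution. The argument also gives a version of the theorem for potentials that are only locally integrable.

## 1. The theorem

Let $\Omega\subseteq\mathbb R^d$, $d\ge1$, be a domain and let $1<p<\infty$. For a real potential $V\in L^\infty_{\rm loc}(\Omega)$ put

$$
Q(u)=\int_\Omega\big(|\nabla u|^p+V|u|^p\big)\,dx,\qquad
\langle Lv,\zeta\rangle=\int_\Omega\big(|\nabla v|^{p-2}\nabla v\cdot\nabla\zeta+V|v|^{p-2}v\,\zeta\big)\,dx .
$$

A function $v\in W^{1,p}_{\rm loc}(\Omega)$ is a *supersolution* if $\langle Lv,\zeta\rangle\ge0$ for all nonnegative $\zeta\in C_0^\infty(\Omega)$. It is a *subsolution* if the reverse inequality holds, and a *solution* if both hold.

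Write $Q\ge0$ if $Q$ is nonnegative on $C_0^\infty(\Omega)$. In that case a *null sequence* is a sequence of nonnegative $u_k\in C_0^\infty(\Omega)$ with $Q(u_k)\to0$. A *ground state* is a positive $C^1$ function that is the $L^p_{\rm loc}$ limit of a null sequence. The customary normalization $\int_Bu_k^p\,dx=1$ on an open set $B\Subset\Omega$ only rescales the ground state, so we omit it.

**Theorem** (Pinchover–Tertikas–Tintarev [PTT]). *Let $Q_0,Q_1\ge0$ have potentials $V_0,V_1\in L^\infty_{\rm loc}(\Omega)$. Let $\varphi$ be a ground state of $Q_1$, and let $\psi\in W^{1,p}_{\rm loc}(\Omega)$ be a subsolution for $Q_0$ with $\psi_+\ne0$. Suppose that, for some constant $K>0$,*

$$
\psi^p\le K\varphi^p
\quad\text{and}\quad
\psi^2|\nabla\psi|^{p-2}\le K\varphi^2|\nabla\varphi|^{p-2}
\qquad\text{a.e. on }\{\psi>0\}. \tag{1}
$$

*Then $\psi$ is a solution and a ground state of $Q_0$. Every nonnegative supersolution for $Q_0$ is a constant multiple of $\psi$.*

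Here $0^{p-2}$ means $+\infty$ if $p<2$ and $1$ if $p=2$. Theorem 1.9 of [PTT] assumes $\psi\le C\varphi$ and $|\nabla\psi|^{p-2}\le C|\nabla\varphi|^{p-2}$ on $\{\psi>0\}$. These conditions imply (1), which is the weaker hypothesis of [PTT, Remark 1.11].

Besides basic Sobolev calculus, we use two classical local facts.

* **(A)** A nonnegative supersolution is either zero or locally bounded away from zero. This follows from the weak Harnack inequality; see [Tr] and [PS, Theorems 7.1.2 and 7.4.1].
* **(B)** A locally bounded solution has a $C^1$ representative [DB, To].

For $d=1$ they follow from the case $d=2$ by adding a dummy variable. The original proof also uses both facts.

## 2. Earlier proofs, and what is new

The case $p=2$ is due to Pinchover [P]. Following his idea, the proof in [PTT] turns a null sequence $u_k$ of $Q_1$ into the null sequence $\psi_+u_k/\varphi$ of $Q_0$. It has three ingredients.

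1. The ground state alternative of Pinchover and Tintarev [PT] shows that $\varphi$ is a solution. It then gives the positivity, the equation and the uniqueness for $\psi$.
2. A Kato-type lemma, proved by regularization, shows that $\psi_+$ is a subsolution.
3. Picone's identity and a vector inequality give an equivalent "simplified energy", which is then checked to be monotone in the relevant quantities.

The first ingredient is much the heaviest. Its proof starts from a nonlinear Allegretto–Piepenbrink theorem, which constructs a positive solution by solving Dirichlet problems on an exhaustion of $\Omega$. It then propagates Sobolev bounds for a null sequence through $\Omega$ and identifies the limit by compactness.

The later proofs known to me also rest on this criticality theory. They include those for the $(p,A)$-Laplacian [PR], for Morrey potentials [PP], and for graphs [F, DKP].

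The present proof differs as follows.

* **Ingredient 1 is removed.** Lemma 1 below and one application of Fatou's lemma replace it. We solve no auxiliary equation and use no existence theorem or compact embedding.
* **Ingredient 2 is removed.** We test the inequality for $\psi$ itself. Lemma 1 then shows that $\psi_+$ is a *super*solution.
* **Ingredient 3 is shortened.** We state the vector inequality so that the two conditions in (1) apply term by term. No monotonicity calculation is needed.

We keep the sequence $\psi_+u_k/\varphi$, Picone's identity [AH], and an equivalent form of the vector inequality of [PTT]. The last two are proved below, the inequality by a standard Taylor argument.

The idea behind Lemma 1 comes from potential theory, where inequality (2) characterizes excessive functions; see [SZ] for convex nonlinear forms. For $p=2$, the min–max identity is applied to minimizing sequences in [BOP]. The observation here is that (2) follows directly from the definition of a null sequence, although $Q$ need not be convex.

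## 3. The proof

Write $\wedge$ and $\vee$ for minimum and maximum. Let $X$ be the algebra $W^{1,p}_{\rm loc}(\Omega)\cap L^\infty_{\rm loc}(\Omega)$, and let $\mathcal T$ be the set of its nonnegative, compactly supported elements.

By mollification, the inequality $Q\ge0$ and the sub- and supersolution inequalities extend to test functions in $\mathcal T$. For the same reason we may take null sequences in $\mathcal T$ without changing their possible limits.

### Limits of null sequences

**Lemma 1.** *Let $Q\ge0$, and let $u\in X$ be the $L^p_{\rm loc}$ limit of a null sequence $(u_k)$. Then $u$ is a supersolution.*

*Proof.* Let $f\in\mathcal T$. At almost every point, $f\wedge u_k$ and $f\vee u_k$ have the values and gradients of $f$ and $u_k$, in some order. Hence

$$
Q(f\wedge u_k)=Q(f)+Q(u_k)-Q(f\vee u_k)\le Q(f)+Q(u_k).
$$

The functions $f\wedge u_k$ lie between $0$ and $f$ and tend to $f\wedge u$ in $L^p$, so their potential terms converge. Their gradients are therefore bounded in $L^p$, and weak lower semicontinuity of the norm gives

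$$
Q(f\wedge u)\le Q(f). \tag{2}
$$

Given $0\le\zeta\in C_0^\infty(\Omega)$, choose $\chi\in C_0^\infty(\Omega)$ with $0\le\chi\le1$ and $\chi=1$ near $\operatorname{supp}\zeta$. For $t>0$, the function $f=\chi u+t\zeta$ satisfies $f\wedge u=\chi u$. Thus $Q(\chi u)\le Q(\chi u+t\zeta)$. Differentiating at $t=0^+$ gives $\langle Lu,\zeta\rangle\ge0$. ∎

### Picone's identity

For $a,b\in\mathbb R^d$, let

$$
D(a,b)=|a+b|^p-|a|^p-p|a|^{p-2}a\cdot b .
$$

Since $|\cdot|^p$ is $C^1$ and strictly convex, $D$ is continuous and nonnegative, and it vanishes exactly when $b=0$. For $v,w\in W^{1,p}_{\rm loc}(\Omega)$ put

$$
E_v(w)=\int_{\{v>0\}}D(w\nabla v,\,v\nabla w)\,dx .
$$

Whenever $w$, $v_+w$ and $v_+w^p$ belong to $\mathcal T$, we have

$$
Q(v_+w)=E_v(w)+\langle Lv,\,v_+w^p\rangle . \tag{3}
$$

Indeed, the set $\{v\le0\}$ contributes nothing to any term. On $\{v>0\}$ the potential terms agree, and with $a=w\nabla v$, $b=v\nabla w$ the product rule gives

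$$
|\nabla(vw)|^p=|a+b|^p,\qquad
|\nabla v|^{p-2}\nabla v\cdot\nabla(vw^p)=|a|^p+p|a|^{p-2}a\cdot b .
$$

Let $m$ denote $\max$ if $p\ge2$ and $\min$ if $p<2$. The sign $\asymp$ means that the ratio of the two sides lies between positive constants depending only on $p$ and $d$.

**Lemma 2.** *For $b\ne0$, we have $D(a,b)\asymp m\big(|b|^p,\ |a|^{p-2}|b|^2\big)$.*

*Proof.* By homogeneity assume $|b|=1$. The right side is then $(1\vee|a|)^{p-2}$. On the compact set $\{|a|\le2,\ |b|=1\}$ both sides are continuous and positive.

If $|a|\ge2$, then $|x|\asymp|a|$ on the segment from $a$ to $a+b$. Each eigenvalue of the Hessian of $|x|^p$ equals $p|x|^{p-2}$ or $p(p-1)|x|^{p-2}$. So Taylor's formula gives $D(a,b)\asymp|a|^{p-2}$. ∎

### Proof of the theorem

Let $u_k\to\varphi$ be a null sequence of $Q_1$, and put $w_k=u_k/\varphi$. Then $w_k\in\mathcal T$ and $w_k\to1$ in $L^p_{\rm loc}$. By (1), $\psi_+\in X$.

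**Step 1: $\psi_+w_k$ is a null sequence of $Q_0$.** At points where $v>0$, $w>0$ and $\nabla w\ne0$, Lemma 2 reads

$$
D(w\nabla v,v\nabla w)\asymp
m\Big(v^p\,|\nabla w|^p,\ \ v^2|\nabla v|^{p-2}\,w^{p-2}|\nabla w|^2\Big).
$$

By (1), each of the two entries for $v=\psi$ is at most $K$ times the same entry for $v=\varphi$. The left side vanishes where $\nabla w=0$, and this includes almost every zero of $w$. Hence $E_\psi(w)\le CE_\varphi(w)$ for all $w\in\mathcal T$, with $C=C(p,d,K)$.

Now $\psi$ is a subsolution for $Q_0$, and by Lemma 1, $\varphi$ is a supersolution for $Q_1$. Using (3) twice, we get

$$
0\le Q_0(\psi_+w_k)\le E_\psi(w_k)\le CE_\varphi(w_k)\le CQ_1(u_k)\longrightarrow0. \tag{4}
$$

**Step 2: $\psi$ is a ground state.** Since $\psi_+w_k\to\psi_+$ in $L^p_{\rm loc}$, Lemma 1 shows that $\psi_+$ is a supersolution for $Q_0$. By (A) it is locally bounded away from zero, so $\psi=\psi_+$. Thus $\psi$ is both a subsolution and a supersolution. By (B) it is a positive $C^1$ solution, and by (4) it is a ground state.

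**Step 3: uniqueness.** By (4), after passing to a subsequence, we have $w_k\to1$ and $D(w_k\nabla\varphi,\varphi\nabla w_k)\to0$ almost everywhere. At each such point the first argument of $D$ stays bounded, so Lemma 2 forces $\nabla w_k\to0$.

Let $v\ne0$ be a nonnegative supersolution for $Q_0$. By (A), its negative powers belong to $X$. Put $h=\psi/v\in X$. Then (3) applies with $w=hw_k$, since $vw=\psi w_k$ and $vw^p=(\psi w_k)^pv^{1-p}$ lie in $\mathcal T$.

Moreover, $hw_k\to h$ and $\nabla(hw_k)\to\nabla h$ almost everywhere. Fatou's lemma, (3) and (4) give

$$
E_v(h)\le\liminf_{k\to\infty}E_v(hw_k)\le\lim_{k\to\infty}Q_0(\psi w_k)=0 .
$$

So $\nabla h=0$ almost everywhere. Since $\Omega$ is connected, $h$ is a positive constant. ∎

## 4. Locally integrable potentials

This section is not needed for the theorem. It shows that the argument still works where (A) and (B) fail. Both can fail for $V\in L^1_{\rm loc}$: if $p<d$, then $|x|$ is a solution in $\mathbb R^d$ for $V=(d-1)|x|^{-p}$.

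For such potentials, we include the condition $V|v|^{p-1}\in L^1_{\rm loc}$ in the definition of a sub- or supersolution $v$.

**Proposition.** *In the theorem, assume only that $V_0,V_1\in L^1_{\rm loc}(\Omega)$, and replace the condition $\varphi\in C^1$ by $\varphi,1/\varphi\in X$. Then $\psi>0$ almost everywhere, $\psi$ is a solution, and $\psi$ is the $L^p_{\rm loc}$ limit of a null sequence of $Q_0$. Every positive supersolution for $Q_0$ that is locally bounded away from zero is a multiple of $\psi$.*

*Proof.* All test functions in Section 3 are bounded and compactly supported. The limits and the derivative taken in the potential terms are therefore still justified by dominated convergence. So Lemma 1, identity (3) and Step 1 hold unchanged, and $u=\psi_+$ is a supersolution and the limit of a null sequence of $Q_0$.

For every $N>0$, the function $Nu$ is also the limit of a null sequence. Thus (2) gives, for $f\in\mathcal T$,

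$$
\int_\Omega|\nabla(f\wedge Nu)|^p\,dx\le Q_0(f)+\int_\Omega|V_0|f^p\,dx .
$$

As $N\to\infty$, we have $f\wedge Nu\to f\mathbf 1_{\{u>0\}}$ in $L^p$, so this limit belongs to $W^{1,p}(\Omega)$. Since $f$ is arbitrary, $\mathbf 1_{\{u>0\}}\in W^{1,p}_{\rm loc}(\Omega)$.

A Sobolev function with values in $\{0,1\}$ has zero gradient, so it is constant on $\Omega$. As $u\ne0$, we conclude that $u>0$ almost everywhere. Hence $\psi=u$ is a solution. Step 3 applies unchanged to any positive supersolution that is locally bounded away from zero. ∎
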